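\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\gen}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}

\title{Burgers fluctuations of the inclusion process\\ from a single current identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
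We give a short proof of Gabriel's theorem that the equilibrium density fluctuations of the weakly asymmetric inclusion process converge to the energy solution of the stochastic Burgers equation. The second-order Boltzmann--Gibbs principle is obtained by computing one integral against the particle currents forwards and backwards in time. No spectral gap, equivalence of ensembles or multiscale argument is needed. Since the resulting constant is universal, the same proof gives Burgers fluctuations throughout the weakly condensing regime, a case that had been left open.
\end{abstract}

{\small\textit{Keywords.} Inclusion Process, Stochastic Burgers Equation, Energy Solutions, Time Reversal.}

{\small\textit{MSC classification.} Primary: 60K35, Secondary: 60H15.}

\tableofcontents

\section{Introduction}

A one-dimensional conservative particle system with a weak drift is expected to fluctuate according to the stochastic Burgers equation. Bertini and Giacomin proved this for the exclusion process \cite{BG97}. In equilibrium, the energy solutions of Gon\c{c}alves and Jara \cite{GJ14}, refined in \cite{GuJ13} and shown to be unique in \cite{GP18}, provide a general method. It has been applied to zero-range processes \cite{GJSe15}, interacting diffusions \cite{DGP17} and many other models.

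Gabriel \cite{Gab26} recently treated the inclusion process, whose jump rates grow quadratically in the occupation numbers. At density $\rho$, with diffusion parameter $\alpha$ and asymmetry $\beta$, the limit is
\begin{equation}\label{eq:sbe}
\partial_t u=\frac{\alpha}{2}\partial_x^2u-\beta\,\partial_x(u^2)+\sqrt{\alpha\rho+\rho^2}\,\partial_x\xi ,
\end{equation}
with $\xi$ a space--time white noise.

We give a simpler proof of this result (Theorem~\ref{thm:main}). It rests on one observation: the current across a bond changes sign under time reversal, and so does the asymmetric part of its drift, but the symmetric part does not. Adding the forward and backward equations therefore writes the time integral of a density gradient as a sum of two martingales. The proof also covers vanishing $\alpha$ (Theorem~\ref{thm:cond}).

\subsection{The inclusion process}

The inclusion process \cite{GKR07} has state space $\Omega=\NN_0^{\ZZ}$, with the product topology. Write $\eta^{x,y}$ for the configuration $\eta$ after one particle has moved from $x$ to $y$. For $\alpha>0$, $\beta\in\RR$ and integers $L\geq\beta^2$, set $\varepsilon=\beta/\sqrt L$ and
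\[
\gen_{L,\beta}F(\eta)=\frac{L^2}{2}\sum_{x\in\ZZ}\sum_{\pm}(1\pm\varepsilon)\,\eta_x(\alpha+\eta_{x\pm1})\big[F(\eta^{x,x\pm1})-F(\eta)\big].
\]
Fix $\rho>0$. The equilibrium measure $\nu$ \cite{GRV11} is the product of the negative binomial laws
\[
\nu(\eta_x=n)\propto\frac{\Gamma(\alpha+n)}{n!}\Big(\frac{\rho}{\alpha+\rho}\Big)^n .
\]
They have mean $\rho$, variance $\chi=\rho+\rho^2/\alpha$, and finite moments of all orders.

\begin{definition}\label{def:ip}
An \emph{equilibrium inclusion process} is a c\`adl\`ag $\Omega$-valued process $(\eta(t))_{t\geq0}$ with the following properties.
\begin{enumerate}
\item $\eta(t)$ has law $\nu$ for every $t$.
\item $F(\eta(t))-\int_0^t\gen_{L,\beta}F(\eta(r))\ud r$ is a martingale for every bounded local $F$.
\item For every $T>0$, the reversed process $\hat\eta(t)=\eta((T-t)-)$, $t\in[0,T]$, satisfies 2.\ in its own filtration, with $-\beta$ in place of $\beta$. Here $\eta(0-)=\eta(0)$.
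\end{enumerate}
\end{definition}

The process studied in \cite{Gab26} is the limit of the stationary dynamics on large tori. In Appendix~\ref{app} we check that these dynamics have limit points and that each limit point satisfies Definition~\ref{def:ip}. Our results hold for any choice of equilibrium inclusion process for each $L$, so uniqueness of the dynamics is not needed.

\subsection{Density fluctuation field and main results}

For $\varphi$ in the Schwartz space $\mS=\mS(\RR)$, the fluctuation field in the characteristic frame is
\[
u_L(t,\varphi)=\frac1{\sqrt L}\sum_{x\in\ZZ}\varphi\Big(\frac xL-\sqrt L\,\beta(\alpha+2\rho)\,t\Big)\big(\eta_x(t)-\rho\big).
\]
Energy solutions are recalled in Section~\ref{sec:energy}.

\begin{theorem}[{\cite[Theorem 1.1]{Gab26}}]\label{thm:main}
Let $\rho,\alpha>0$, $\beta\in\RR$ and $T>0$. As $L\to\infty$, the field $u_L$ converges in law in $D([0,T],\mS')$ to the unique stationary energy solution of \eqref{eq:sbe}.
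\end{theorem}

The main step of any proof by energy solutions is the second-order Boltzmann--Gibbs principle. In \cite{Gab26} it is derived from the spectral gap theorem of Kim and Sau \cite{KS24}, an equivalence of ensembles, the Kipnis--Varadhan inequality and the dyadic scheme of \cite{GJ14}. We use none of these.

The closest precedents for our argument concern other models. Gon\c{c}alves, Jara and Simon \cite{GJSi17} removed the spectral gap by telescoping polynomials into gradients, for Dirichlet forms with bounded elliptic weights. Products of averages over two adjacent boxes occur there as an intermediate step. Jara and Moreno Flores \cite{JM19} gave a version without a multiscale argument for the Sasamoto--Spohn model. Hayashi \cite{Hay22} did so for zero-range processes, using that the jump rate at a bond is independent of the coefficient of the gradient. We take the telescoping and this use of independence from those papers. Adding forward and backward martingales is an idea of Lyons and Zheng \cite{LZ88}, which underlies the It\^o trick of \cite{GuJ13}.

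We shorten this line of argument in two ways.
\begin{itemize}
\item We apply the forward--backward decomposition directly to the bond currents. This replaces the Kipnis--Varadhan inequality, the variational $H^{-1}$ norm and the integration by parts formula. It also makes an extension of Dynkin's formula to unbounded observables unnecessary.
\item We only move the two factors of the quadratic current away from each other. No square of an occupation variable appears, so there is no diagonal term to renormalise or estimate. Squares are recovered in the limit, by polarisation.
\end{itemize}
Beyond standard limit theorems, the only external input is the continuum theory of \cite{GP18} (Theorem~\ref{thm:GP}), which \cite{Gab26} uses as well.

It is convenient to work with the normalised quantities
\begin{equation}\label{eq:norm}
v_L(t,\varphi)=\chi^{-1/2}u_L(t/\alpha,\varphi),\qquad \gamma=\beta\sqrt\chi/\alpha .
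\end{equation}
The same change of scale turns \eqref{eq:sbe} into
\begin{equation}\label{eq:sbe1}
\partial_t v=\tfrac12\partial_x^2v-\gamma\,\partial_x(v^2)+\partial_x\xi .
\end{equation}
In this form the result allows the parameters to depend on $L$.

\begin{theorem}[Weakly condensing regime]\label{thm:cond}
Let $\rho>0$ and let $(\alpha_L)$ be bounded with $\alpha_LL\to\infty$. Suppose that $\gamma_L=\beta_L\sqrt{\chi_L}/\alpha_L$ converges to some $\gamma\in\RR$, where $\chi_L=\rho+\rho^2/\alpha_L$. Then, for every $T>0$, $v_L$ converges in law in $D([0,T],\mS')$ to the stationary energy solution of \eqref{eq:sbe1}.
\end{theorem}

For $\beta_L=0$ the limit is the Ornstein--Uhlenbeck process, and this is \cite[Theorem~1.2]{Gab26}. For $\alpha_L\to0$ and $\beta_L=\hat\beta\alpha_L^{3/2}$ we get $\gamma=\rho\hat\beta$. This is the limit proposed, and left open, in \cite[Section~6.2]{Gab26}.

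\section{Preliminaries and proof strategy}\label{sec:prelim}

From now on $\eta(t)$ denotes the process at time $t/\alpha$. Set
\[
\zeta_x=\frac{\eta_x-\rho}{\sqrt\chi},\qquad \sigma=1+\frac{2\rho}{\alpha},\qquad c=\beta\sigma\sqrt L,\qquad \varphi_{t,x}=\varphi\Big(\frac xL-ct\Big),
\]
so that $v_L(t,\varphi)=L^{-1/2}\sum_x\varphi_{t,x}\zeta_x(t)$. At a fixed time the $\zeta_x$ are i.i.d.\ with mean $0$ and variance $1$. We write $\|\cdot\|$ for the $L^2$ norm of a random variable, $\|\cdot\|_2$ for the norm of $L^2(\RR)$, $|\cdot|_2$ for the norm of $\ell^2(\ZZ)$, and $\EE_\nu$ for expectation under $\nu$. The parameters $\alpha,\beta$ are fixed until Section~\ref{sec:cond}.

\subsection{Bond currents and martingales}

The rates of a jump to the right and to the left across the bond $\{x,x+1\}$ are
\[
\lambda_x^+=\frac{L^2}{2\alpha}(1+\varepsilon)\,\eta_x(\alpha+\eta_{x+1}),\qquad
\lambda_x^-=\frac{L^2}{2\alpha}(1-\varepsilon)\,\eta_{x+1}(\alpha+\eta_x).
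\]

\begin{lemma}\label{lem:jumps}
Almost surely, every jump of $\eta$ moves one particle across one bond. The number $N_x^\pm(t)$ of right, respectively left, jumps across $\{x,x+1\}$ up to time $t$ has compensator $\int_0^t\lambda_x^\pm\ud r$.
\end{lemma}

\begin{proof}
Fix a finite interval $\Lambda$ and distinct $\omega,\omega'\in\NN_0^\Lambda$. Let $\one_\omega$ be the indicator of $\{\eta|_\Lambda=\omega\}$. The process $\eta|_\Lambda$ is c\`adl\`ag in a discrete space, so it jumps finitely often in bounded time. Its transitions from $\omega$ to $\omega'$ are counted by
\[
\int_0^t\one_\omega(\eta(r-))\ud\one_{\omega'}(\eta(r)).
\]
By the martingale problem for $\one_{\omega'}$, this counting process has intensity $\alpha^{-1}\one_\omega\gen_{L,\beta}\one_{\omega'}$, the total rate of the moves that turn $\omega$ into $\omega'$. Hence, almost surely, each jump of $\eta|_\Lambda$ is the restriction of one nearest-neighbour move. Letting $\Lambda\uparrow\ZZ$ gives the first claim. For the second, take $\Lambda=\{x,x+1\}$ and $\omega'=\omega^{x,x+1}$ or $\omega'=\omega^{x+1,x}$, and sum over $\omega$.
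\end{proof}

In particular, there is almost surely no jump at a given time. Define the normalised current $J_x=(N_x^+-N_x^-)/(L\sqrt\chi)$. The two products in the rates satisfy
\begin{align*}
\eta_x(\alpha+\eta_{x+1})-\eta_{x+1}(\alpha+\eta_x)&=\alpha\sqrt\chi\,(\zeta_x-\zeta_{x+1}),\\
\eta_x(\alpha+\eta_{x+1})+\eta_{x+1}(\alpha+\eta_x)&=2\alpha\chi\,g_x ,
\end{align*}
where
\begin{equation}\label{eq:g}
g_x=1+\frac{\sigma}{2\sqrt\chi}(\zeta_x+\zeta_{x+1})+\frac1\alpha\,\zeta_x\zeta_{x+1}.
\end{equation}
Lemma~\ref{lem:jumps} therefore gives
\begin{equation}\label{eq:current}
\mathrm d\zeta_x=L\,(\mathrm dJ_{x-1}-\mathrm dJ_x),\qquad
\mathrm dJ_x=\Big[\frac L2(\zeta_x-\zeta_{x+1})+\beta\sqrt{\chi L}\,g_x\Big]\mathrm dt+\mathrm dm_x .
\end{equation}
The $m_x$ are square-integrable martingales. They are orthogonal, because they have no common jumps, and
\begin{equation}\label{eq:a}
\mathrm d\langle m_x\rangle=a_x\ud t,\qquad
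a_x=\frac{\lambda_x^++\lambda_x^-}{L^2\chi}=g_x+\frac{\varepsilon}{2\sqrt\chi}(\zeta_x-\zeta_{x+1}),\qquad \EE_\nu[a_x]=1 .
\end{equation}
So far we have used only properties 1 and 2 of Definition~\ref{def:ip}. Hence \eqref{eq:current} and \eqref{eq:a} also hold for the reversed process, with $(-\beta,-\varepsilon)$ in place of $(\beta,\varepsilon)$.

\subsection{Decomposition of the field}

The variable $\eta_x(0)+N_x^+(T)+N_x^-(T)+\int_0^T\eta_x^2\ud r$ has a finite mean that does not depend on $x$. Its sum against $(1+x^2)^{-1}$ is thus finite almost surely. It follows that the series below converge absolutely and uniformly on $[0,T]$, and that $v_L$ is c\`adl\`ag and $\mZ^L$ is continuous in $\mS'$.

Put $\nabla_x\varphi_t=L(\varphi_{t,x+1}-\varphi_{t,x})$. By \eqref{eq:current} and summation by parts,
\[
\mathrm dv_L(t,\varphi)=-c\,v_L(t,\varphi')\ud t+L^{-1/2}\sum_x\nabla_x\varphi_t\ud J_x(t).
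\]
Insert \eqref{eq:current} and \eqref{eq:g}. The constant in $g_x$ drops out since $\sum_x\nabla_x\varphi_t=0$, and a second summation by parts gives
\begin{equation}\label{eq:dec}
v_L(t,\varphi)=v_L(0,\varphi)+\int_0^tv_L(r,A_L\varphi)\ud r+\mZ^L_t(\varphi)+M^L_t(\varphi).
\end{equation}
Here
\begin{gather*}
\mZ_t^L(\varphi)=\gamma\int_0^t\sum_x\nabla_x\varphi_r\,\zeta_x\zeta_{x+1}\ud r,\qquad
M^L_t(\varphi)=\frac1{\sqrt L}\sum_x\int_0^t\nabla_x\varphi_r\ud m_x(r),\\
A_L\varphi=\frac{L^2}2\big[\varphi(\cdot+\tfrac1L)+\varphi(\cdot-\tfrac1L)-2\varphi\big]
+c\Big(\frac L2\big[\varphi(\cdot+\tfrac1L)-\varphi(\cdot-\tfrac1L)\big]-\varphi'\Big).
\end{gather*}
Since $c/L^2\to0$, Taylor's formula shows that $A_L\varphi\to\frac12\varphi''$ in $\mS$. By independence and by Jensen's inequality, respectively,
\begin{equation}\label{eq:static}
\|v_L(t,\psi)\|^2=\frac1L\sum_x\psi_{t,x}^2\leq C\sup_y\,(1+y^2)\psi(y)^2,\qquad
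\frac1L\sum_x(\nabla_x\varphi_t)^2\leq\|\varphi'\|_2^2 ,
\end{equation}
with $C$ universal. These bounds, and the convergence of all Riemann sums below, are uniform over translations of the grid $L^{-1}\ZZ$.

\subsection{The quadratic current and its replacement}

The only term of \eqref{eq:dec} that is not a function of the field or a martingale is $\mZ^L$. The next estimate shows that the two factors of $\zeta_x\zeta_{x+1}$ may be moved apart by any distance $o(L)$.

\begin{proposition}[Second-order Boltzmann--Gibbs principle]\label{prop:BG}
Let $0\leq s<t$, and let $r\mapsto f_r$ be continuous from $[s,t]$ to $\ell^1(\ZZ)$. For all integers $i,j\geq0$,
\[
\Big\|\int_s^t\sum_xf_{r,x}\big(\zeta_x\zeta_{x+1}-\zeta_{x-i}\,\zeta_{x+1+j}\big)\ud r\Big\|^2\leq\frac{4(i+j)}{L^2}\int_s^t|f_r|_2^2\ud r .
\]
\end{proposition}

Averaging over $j$ will give tightness. Averaging over $i$ and $j$ will identify the nonlinearity.

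\section{Second-order Boltzmann--Gibbs principle}

\subsection{A forward--backward identity for currents}

\begin{lemma}\label{lem:key}
For finitely many $z\in\ZZ$, let $h_z=h_z(r,\eta)$ be a polynomial in the variables $\eta_y$, $y\notin\{z,z+1\}$, with coefficients continuous in $r$. Then
\[
\Big\|\int_s^t\sum_zh_z\,(\zeta_z-\zeta_{z+1})\ud r\Big\|^2\leq\frac4{L^2}\int_s^t\sum_z\EE_\nu[h_z^2]\ud r .
\]
\end{lemma}

\begin{proof}
Let $I=\sum_z\int_s^th_z(r,\eta(r-))\ud J_z(r)$. By \eqref{eq:current},
\[
I=\int_s^t\sum_zh_z\Big[\frac L2(\zeta_z-\zeta_{z+1})+\beta\sqrt{\chi L}\,g_z\Big]\mathrm dr+X,\qquad X=\sum_z\int_s^th_z\ud m_z .
\]
Under $\nu$, the functions $h_z$ and $a_z$ are independent. So \eqref{eq:a} gives
\[
\|X\|^2=\int_s^t\sum_z\EE_\nu[h_z^2a_z]\ud r=\int_s^t\sum_z\EE_\nu[h_z^2]\ud r .
\]
Now reverse time at $t$, and integrate $h_z(t-r,\cdot)$ against the currents of the reversed process over $0\leq r\leq t-s$. Each jump across $\{z,z+1\}$ changes direction, and $h_z$ has the same value before and after it. The new integral is therefore $-I$. By \eqref{eq:current} for the reversed process,
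\[
-I=\int_s^t\sum_zh_z\Big[\frac L2(\zeta_z-\zeta_{z+1})-\beta\sqrt{\chi L}\,g_z\Big]\mathrm dr+\hat X,
\]
where $\|\hat X\|=\|X\|$ by the same computation. Adding the two equations gives
\[
L\int_s^t\sum_zh_z\,(\zeta_z-\zeta_{z+1})\ud r=-X-\hat X,
\]
and the right-hand side has norm at most $2\|X\|$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:BG}}

Since $\|\zeta_x\zeta_y\|=1$ for $x\neq y$, we may assume by truncation that $f$ is supported on a fixed finite set of sites. Telescoping gives
\[
\zeta_x\zeta_{x+1}-\zeta_{x-i}\zeta_{x+1+j}
=\zeta_x\sum_{n=1}^j(\zeta_{x+n}-\zeta_{x+n+1})-\zeta_{x+1+j}\sum_{n=1}^i(\zeta_{x-n}-\zeta_{x-n+1}).
\]
Multiply by $f_{r,x}$ and sum over $x$. The result is $\sum_zh_z(\zeta_z-\zeta_{z+1})$ with
\[
h_z=\sum_{n=1}^jf_{r,z-n}\,\zeta_{z-n}-\sum_{n=1}^if_{r,z+n}\,\zeta_{z+n+1+j}.
\]
The sites that occur in $h_z$ are distinct, and none of them is $z$ or $z+1$. Hence $\sum_z\EE_\nu[h_z^2]=(i+j)|f_r|_2^2$, and Lemma~\ref{lem:key} applies.\qed

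\medskip
Balancing this estimate against a static one, as in \cite{GJ14}, bounds the quadratic current itself.

\begin{corollary}\label{cor:holder}
If in addition $|f_r|_2^2\leq b^2L$ for all $r$ and some $b\geq0$, then
\[
\Big\|\int_s^t\sum_xf_{r,x}\,\zeta_x\zeta_{x+1}\ud r\Big\|\leq3b\,(t-s)^{3/4}.
\]
\end{corollary}

\begin{proof}
Let $\ell=\lceil L\sqrt{t-s}\,\rceil$. Take $i=0$ in Proposition~\ref{prop:BG} and average over $0\leq j<\ell$. Since $j\leq L\sqrt{t-s}$, replacing $\zeta_x\zeta_{x+1}$ by $\ell^{-1}\sum_j\zeta_x\zeta_{x+1+j}$ costs at most $2b(t-s)^{3/4}$ in norm. The products $\zeta_x\zeta_y$, $x<y$, are orthonormal, so the new integrand has norm $|f_r|_2/\sqrt\ell\leq b(t-s)^{-1/4}$. Its time integral has norm at most $b(t-s)^{3/4}$.
\end{proof}

\section{Tightness}\label{sec:tight}

Fix $\varphi\in\mS$ and $T>0$. We treat the terms of \eqref{eq:dec} in turn.

\subsection*{The field at a fixed time}

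The variable $v_L(t,\varphi)$ is a sum of independent centred terms. Its variance tends to $\|\varphi\|_2^2$, and the fourth moments of the terms add up to $O(\EE_\nu[\zeta_0^4]/L)$, which tends to zero. By Lyapunov's theorem,
\begin{equation}\label{eq:clt}
v_L(t,\varphi)\Rightarrow N(0,\|\varphi\|_2^2).
\end{equation}

\subsection*{The martingale term}

\begin{lemma}\label{lem:mart}
$M^L(\varphi)$ converges in law in $D([0,T],\RR)$ to a Brownian motion with variance $t\|\varphi'\|_2^2$. Moreover $\|M_t^L(\varphi)\|^2\leq t\|\varphi'\|_2^2$.
\end{lemma}

\begin{proof}
We use the martingale central limit theorem \cite[Theorem~7.1.4]{EK86}. It gives the convergence if the jumps are bounded by constants tending to zero, and the predictable brackets are continuous and converge in probability to $t\|\varphi'\|_2^2$ for each $t$.

By Lemma~\ref{lem:jumps}, the jumps are at most $\|\varphi'\|_\infty L^{-3/2}\chi^{-1/2}$. With $f_{r,x}=(\nabla_x\varphi_r)^2$, the bracket is
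\[
\langle M^L(\varphi)\rangle_t=\int_0^t\frac1L\sum_xf_{r,x}\,a_x\ud r .
\]
Its mean is at most $t\|\varphi'\|_2^2$ and converges to this value. By \eqref{eq:g} and \eqref{eq:a},
\[
a_x-1=\frac{\sigma+\varepsilon}{2\sqrt\chi}\,\zeta_x+\frac{\sigma-\varepsilon}{2\sqrt\chi}\,\zeta_{x+1}+\frac1\alpha\,\zeta_x\zeta_{x+1}.
\]
Here $|\varepsilon|\leq1\leq\sigma$ and $|f_r|_2^2\leq L\|\varphi'\|_\infty^2\|\varphi'\|_2^2$. Independence for the linear terms, and Corollary~\ref{cor:holder} for the quadratic one, give
\begin{equation}\label{eq:bracket}
\big\|\langle M^L(\varphi)\rangle_t-\E\langle M^L(\varphi)\rangle_t\big\|\leq C_{\varphi,T}\Big(\frac{\sigma}{\sqrt{\chi L}}+\frac1{\alpha L}\Big),
\end{equation}
which tends to zero.
\end{proof}

\subsection*{The two drifts}

By \eqref{eq:static} and Corollary~\ref{cor:holder}, for $s<t$,
\begin{equation}\label{eq:incr}
\Big\|\int_s^tv_L(r,A_L\varphi)\ud r\Big\|\leq C_\varphi(t-s),\qquad
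\|\mZ_t^L(\varphi)-\mZ_s^L(\varphi)\|\leq3|\gamma|\,\|\varphi'\|_2\,(t-s)^{3/4}.
\end{equation}
Both exponents exceed $1/2$, so both drifts are tight in $C([0,T],\RR)$ by Kolmogorov's criterion.

\subsection*{Conclusion}

For all $\varphi,\psi\in\mS$, the processes $v_L(\cdot,\varphi)+\mZ^L(\psi)$ are thus tight in $D([0,T],\RR)$, with continuous limit points. Mitoma's theorem \cite{Mit83} states that c\`adl\`ag processes in the dual of a nuclear Fr\'echet space have a subsequence converging in law if their evaluations at each test function are tight. We apply it to $\mS\times\mS$. Every subsequence of $(v_L,\mZ^L)$ then has a further subsequence converging in law to a pair $(v,\mZ)$, whose paths are continuous because $\mS$ is separable. By a diagonal argument over $T$, we may take $(v,\mZ)$ to be defined on $[0,\infty)$.

\section{Identification of limit points}\label{sec:ident}

\subsection{Energy solutions of the stochastic Burgers equation}\label{sec:energy}

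We recall the theory of \cite[Section~2.1]{GP18} for the normalised equation \eqref{eq:sbe1}. The notions below are compatible with the change of scale \eqref{eq:norm}: $u$ is a stationary energy solution of \eqref{eq:sbe} exactly when $\chi^{-1/2}u_{t/\alpha}$ is one of \eqref{eq:sbe1}.

\begin{definition}\label{def:contr}
A pair $(v,\mZ)$ of continuous $\mS'$-valued processes with $\mZ_0=0$ is \emph{controlled} if the following hold for all $\varphi\in\mS$ and $T>0$.
\begin{enumerate}
\item Each $v_t$ is a white noise of variance one.
\item $\theta^{-1}\int_0^T|\mZ_{s+\theta}(\varphi)-\mZ_s(\varphi)|^2\ud s\to0$ in probability as $\theta\downarrow0$.
\item $M_t(\varphi)=v_t(\varphi)-v_0(\varphi)-\frac12\int_0^tv_r(\varphi'')\ud r-\mZ_t(\varphi)$ is a martingale in the filtration of $(v,\mZ)$, with quadratic variation $t\|\varphi'\|_2^2$.
\item The pair $(v_{T-t},\mZ_{T-t}-\mZ_T)_{t\in[0,T]}$ satisfies 3.\ in its own filtration.
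\end{enumerate}
\end{definition}

By property 1, each $v_r$ extends to an isometry on $L^2(\RR)$. For $k\in L^1(\RR)\cap L^2(\RR)$ with $\int k=1$, put $k_{\delta,y}=\delta^{-1}k((\cdot-y)/\delta)$ and
\[
\mQ_t^{k,\delta}(\varphi)=\int_0^t\int_\RR v_r(k_{\delta,y})^2\,\varphi'(y)\ud y\ud r .
\]

\begin{theorem}[{\cite[Proposition~2.2 and Theorem~2.4]{GP18}}]\label{thm:GP}
If $(v,\mZ)$ is controlled, then $\mQ^{k,1/n}(\varphi)$ converges as $n\to\infty$, locally uniformly in probability, to a process $\mQ(\varphi)$ that does not depend on $k$. For each $\gamma\in\RR$, the law of $v$ is the same for all controlled pairs with $\mZ=\gamma\mQ$.
\end{theorem}

Such a $v$ is called the \emph{stationary energy solution} of \eqref{eq:sbe1}.

\begin{proposition}\label{prop:ident}
Every limit point $(v,\mZ)$ of $(v_L,\mZ^L)$ is controlled and satisfies $\mZ=\gamma\mQ$.
\end{proposition}

Together with Section~\ref{sec:tight} and Theorem~\ref{thm:GP}, the proposition shows that the whole sequence $v_L$ converges to the energy solution of \eqref{eq:sbe1}, for every $T$. Undoing \eqref{eq:norm} then proves Theorem~\ref{thm:main}.

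\subsection{Proof of Proposition~\ref{prop:ident}}

All limits in $L$ are taken along the convergent subsequence. A \emph{test variable} $H$ is a bounded continuous function of finitely many of the variables $v_r(\psi)$ and $\mZ_r(\psi)$, with $r\geq0$ and $\psi\in\mS$. We write $H_L$ for the same function of $(v_L,\mZ^L)$.

\subsubsection{Limit points are controlled}

Property 1 follows from \eqref{eq:clt} and linearity in $\varphi$. The second bound in \eqref{eq:incr} passes to the limit by Fatou's lemma. The expression in property 2 therefore has mean $O(\sqrt\theta)$.

For property 3, note that by \eqref{eq:static}
\[
\int_0^T\|v_L(r,A_L\varphi-\tfrac12\varphi'')\|\ud r\to0 .
\]
So \eqref{eq:dec} shows that $M^L(\varphi)$ converges to $M(\varphi)$, jointly with $(v_L,\mZ^L)$. By Lemma~\ref{lem:mart}, $M(\varphi)$ has the law of a Brownian motion, with the required quadratic variation. If $s<t$ and $H$ involves only times up to $s$, then
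\[
\E\big[(M_t^L(\varphi)-M_s^L(\varphi))H_L\big]=0 .
\]
This identity passes to the limit because $M^L(\varphi)$ is bounded in $L^2$. Hence $M(\varphi)$ is a martingale in the filtration of $(v,\mZ)$.

For property 4, observe that
\[
v_L((T-t)-,\varphi)=\frac1{\sqrt L}\sum_x\varphi\Big(\frac xL-cT+ct\Big)\hat\zeta_x(t)
\]
is the field of the reversed process, on a translated grid. It satisfies \eqref{eq:dec} with $(-\beta,-c,-\gamma)$ in place of $(\beta,c,\gamma)$, and its quadratic drift is $\mZ^L_{T-t}-\mZ^L_T$. The bracket of its martingale is the integral in Lemma~\ref{lem:mart}, taken over $[T-t,T]$ and with $-\varepsilon$ in place of $\varepsilon$. The proofs of that lemma and of property 3 therefore apply unchanged.

\subsubsection{The nonlinear drift}

Fix $t,\delta>0$ and $\varphi\in\mS$. Let $\ell=\lceil\delta L\rceil$, $k^-=\one_{[-1,0)}$ and $k^+=\one_{[0,1)}$. For $y\in\RR$ and $x=\lfloor L(y+cr)\rfloor$, define
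\[
U_L^-(r,y)=\frac{\sqrt L}{\ell}\sum_{i=0}^{\ell-1}\zeta_{x-i}(r),\qquad
U_L^+(r,y)=\frac{\sqrt L}{\ell}\sum_{j=0}^{\ell-1}\zeta_{x+1+j}(r),\qquad
U^\pm(r,y)=v_r(k^\pm_{\delta,y}),
\]
and
\[
B_L^\delta=\int_0^t\int_\RR U_L^-U_L^+\,\varphi'(y)\ud y\ud r,\qquad
B^\delta=\int_0^t\int_\RR U^-U^+\,\varphi'(y)\ud y\ud r .
\]

\textbf{Step 1.} \emph{Replacement.} The integral of $L\varphi'$ over $\{y:\lfloor L(y+cr)\rfloor=x\}$ is exactly $\nabla_x\varphi_r$. So $B^\delta_L$ is the average of
\[
\int_0^t\sum_x\nabla_x\varphi_r\,\zeta_{x-i}\zeta_{x+1+j}\ud r
\]
over $0\leq i,j<\ell$. Since $i+j\leq2\delta L$, Proposition~\ref{prop:BG} and \eqref{eq:static} give
\begin{equation}\label{eq:repl}
\|\mZ_t^L(\varphi)-\gamma B_L^\delta\|\leq|\gamma|\,\|\varphi'\|_2\sqrt{8t\delta}.
\end{equation}

\textbf{Step 2.} \emph{Passage to the limit.} Fix $(r,y)$ and a test variable $H$. For any $\psi\in\mS$, the variance $\|U_L^\pm-v_L(r,\psi)\|^2$ is a Riemann sum, and it converges to
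\[
\|k^\pm_{\delta,y}-\psi\|_2^2=\|U^\pm-v_r(\psi)\|^2 .
\]
This can be made arbitrarily small by the choice of $\psi$. Hence $(U_L^-,U_L^+,H_L)\Rightarrow(U^-,U^+,H)$.

The two boxes are disjoint, so $\|U_L^-U_L^+\|=L/\ell\leq1/\delta$. Consequently $\E[U_L^-U_L^+H_L]$ converges to $\E[U^-U^+H]$, and is bounded uniformly in $(L,r,y)$. Fubini's theorem and dominated convergence give $\E[B_L^\delta H_L]\to\E[B^\delta H]$. Also $\E[\mZ_t^L(\varphi)H_L]\to\E[\mZ_t(\varphi)H]$, by the $L^2$ bound \eqref{eq:incr}. From \eqref{eq:repl} and the Cauchy--Schwarz inequality we obtain
\[
\big|\E[(\mZ_t(\varphi)-\gamma B^\delta)H]\big|\leq|\gamma|\,\|\varphi'\|_2\sqrt{8t\delta}\;\|H\| .
\]
Test variables are dense among the square-integrable functions of $(v,\mZ)$. Therefore $\gamma B^\delta\to\mZ_t(\varphi)$ in $L^2$ as $\delta\to0$.

\textbf{Step 3.} \emph{Polarisation.} The kernel $k^0=\frac12(k^-+k^+)$ also has integral one. The identity $ab=2(\frac{a+b}2)^2-\frac12a^2-\frac12b^2$ gives
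\[
B^\delta=2\mQ_t^{k^0,\delta}(\varphi)-\tfrac12\mQ_t^{k^-,\delta}(\varphi)-\tfrac12\mQ_t^{k^+,\delta}(\varphi).
\]
As $(v,\mZ)$ is controlled, Theorem~\ref{thm:GP} shows that $B^{1/n}\to\mQ_t(\varphi)$ in probability. Thus $\mZ_t(\varphi)=\gamma\mQ_t(\varphi)$ almost surely, and by continuity this holds for all $t$ at once.\qed

\section{The weakly condensing regime}\label{sec:cond}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
The identities of Section~\ref{sec:prelim} are exact for each $L$. The constants in Proposition~\ref{prop:BG} and Corollary~\ref{cor:holder} do not depend on the parameters. We may therefore repeat the proof with $\gamma_L$ in place of $\gamma$ before the limit, provided that $|\varepsilon|\leq1$ for large $L$ and
\[
\frac{c}{L^2}\to0,\qquad\frac{\EE_\nu[\zeta_0^4]}{L}\to0,\qquad\frac1{L^3\chi}\to0,\qquad\frac{\sigma^2}{\chi L}+\frac1{\alpha L}\to0 .
\]
These four limits were used, in this order, for $A_L\varphi\to\frac12\varphi''$, for \eqref{eq:clt}, for the jumps of $M^L$, and in \eqref{eq:bracket}. The parameters enter nowhere else.

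Now $\chi\geq\rho$, and $\alpha$ and $\gamma_L$ are bounded. Hence $\beta=\gamma_L\alpha/\sqrt\chi$ and $c/\sqrt L=\gamma_L(\alpha+2\rho)/\sqrt\chi$ are bounded. This gives $\varepsilon\to0$ and the first and third limits. The other two follow from $\alpha L\to\infty$, from the kurtosis of the negative binomial law, and from $\sigma^2=1+4\chi/\alpha$:
\[
\EE_\nu[\zeta_0^4]=3+\frac1\chi+\frac6\alpha,\qquad\frac{\sigma^2}{\chi}=\frac1\chi+\frac4\alpha .\qedhere
\]
\end{proof}

For fixed $\alpha$, a static bound would suffice in \eqref{eq:bracket}. That a dynamical bound is needed there to reach the full regime $\alpha_LL\to\infty$ was observed in \cite[Section~6.1]{Gab26}.

\appendix
\section{Periodic approximations}\label{app}

Here we return to the original time scale and fix $L,\alpha,\beta$. Let $\eta^K$ be the Markov chain with the rates of $\gen_{L,\beta}$ on the torus with $2K+1$ sites. We start it from the product measure $\nu^K$ with the marginals of $\nu$, and extend it periodically to $\ZZ$.

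\begin{proposition}
The sequence $(\eta^K)_K$ is tight in $D([0,\infty),\Omega)$, and every limit point is an equilibrium inclusion process.
\end{proposition}

\begin{proof}
\emph{Reversal on the torus.} For $\eta'=\eta^{x,y}$, the formula for $\nu$ gives
\[
\nu^K(\eta)\,\eta_x(\alpha+\eta_y)=\nu^K(\eta')\,\eta'_y(\alpha+\eta'_x).
\]
The total jump rate does not depend on $\beta$, because $\sum_x(\eta_x-\eta_{x+1})=0$ on the torus. On each of the finite sets with a given number of particles, the generators for $\beta$ and $-\beta$ are thus adjoint with respect to $\nu^K$. So $\eta^K$ is stationary, and its reversal is the chain with parameter $-\beta$.

\emph{Tightness.} Let $R_x$ be the total rate of the jumps that change $\eta_x$. Its first two moments are bounded by a constant $C$, uniformly in $K$ and $x$. Thus $\E\sup_{t\leq T}\eta^K_x(t)\leq\rho+CT$, which gives compact containment. For a stopping time $\tau\leq T$ and $\theta\leq1$,
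\[
\mathbf P\big(\eta_x^K\text{ jumps in }(\tau,\tau+\theta]\big)\leq\E\int_\tau^{\tau+\theta}R_x\ud r\leq\sqrt{C(T+1)\theta}.
\]
Aldous's criterion \cite[Section~3.8]{EK86}, for the metric $\sum_x2^{-|x|}\one_{\{\eta_x\neq\eta'_x\}}$, gives tightness.

\emph{Limit points.} Having a jump at $x$ in a given open time interval is an open condition on paths. The last bound therefore shows that a limit point $\eta$ has no fixed jump times. So all finite-dimensional laws converge along the subsequence, and $\eta(t)$ has law $\nu$.

Let $F$ be bounded and local, let $s<t$, and let $H$ be a bounded continuous function of the configuration at finitely many times up to $s$. The identity
\[
\E\big[(F(\eta(t))-F(\eta(s)))H\big]=\int_s^t\E\big[\gen_{L,\beta}F(\eta(r))\,H\big]\ud r
\]
holds for $\eta^K$ when $K$ is large. It passes to the limit, since $\gen_{L,\beta}F$ is local and square integrable under $\nu$. This is property 2 of Definition~\ref{def:ip}. The same argument for the reversed chains gives property 3.
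\end{proof}

\end{document}
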